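\documentclass[11pt,onecolumn]{article}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\one}{\mathbf 1}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}

\title{THRESHOLD DYNAMICS AND THE NUMBER OF SWITCHINGS\\ IN AN ENSEMBLE OF EXCITABLE NEURONS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The paper studies the Lotka--Volterra ensembles of three excitable elements introduced by Korotkov, Zagrebin and Osipov. For the model whose heteroclinic cycle contains six saddles, it is proved that rest and full activation are separated by an invariant surface, and that every sufficiently large number of switchings is evoked by an open set of stimuli. An exact criterion for the cycle to attract within this surface is found. The surface is shown to carry limit cycles, and for thresholds $1/2\le\gamma\le4/5$ a necessary and sufficient condition for their existence is obtained. Near the basin of the heteroclinic cycle, a stimulus at distance $\delta$ from the surface evokes $\kappa\ln(1/\delta)+O(1)$ switchings, and the response lasts a time of order $\delta^{-\nu}$. The constants $\kappa$ and $\nu$ are explicit. In the model with three saddles the number of switchings near an attracting cycle grows only as $\ln\ln(1/\delta)$.
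\end{abstract}

\section{Introduction}

Many functions of the nervous system rely on neurons taking over activity from one another in a fixed order \cite{Rab}. In dynamical models this is usually explained by winnerless competition, that is, by a stable heteroclinic cycle \cite{Afr}. A stable cycle produces switchings forever, whereas the response to a brief stimulus should end.

Korotkov, Zagrebin and Osipov \cite{KZO} proposed to use unstable heteroclinic cycles instead. In two models of three excitable elements with excitatory couplings they found cycles with three and with six saddles. They described a surface bounding the basin of the rest state, and exhibited numerically stimuli that activate the neurons once or twice. Subsequent papers treat the coexistence of stable and unstable heteroclinic cycles \cite{EPJ} and heteroclinic networks in ensembles of four elements \cite{KSGO}. To our knowledge, the dynamics on the separating surface of the six-saddle model, and the dependence of its response on the stimulus, have not been determined.

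These two questions are the subject of the present paper. The main results are Theorem~\ref{th:dyn}, on the dynamics on the surface, and Theorem~\ref{th:law}, which gives the number of switchings and the duration of the response. They reveal two effects not reported in \cite{KZO}. First, there are limit cycles on the surface, even at the parameter values used there. Second, the duration of the response grows as a power of $1/\delta$, where $\delta$ is the distance of the stimulus from the threshold. Near a hyperbolic threshold state it would grow only logarithmically.

Several of the tools are known. Unordered invariant surfaces go back to Hirsch \cite{Hirsch}; for the comparison principle see \cite{Smith}. Transient oscillations in excitatory rings have been attributed to unstable oscillations on a basin boundary \cite{Pak}. Piecewise linear models and transition matrices were developed in \cite{GP,FS,Hof} and applied to flows on polytopes in \cite{ADP,PR}. Trajectories making finitely many turns near an unstable heteroclinic cycle were studied in \cite{PD}. The function $H$ below is the Volterra function \cite{HS}. The argument that excludes limit cycles up to the exact heteroclinic boundary (Lemmas~\ref{lem:nocycle} and~\ref{lem:alg}) appears to be new.

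A stimulus is identified with the initial point to which it moves the system. The \emph{leader} is the element with the largest activity, a \emph{switching} is a change of the leader, and $N$ is the total number of switchings for $t>0$. We write $f\asymp g$ if $f/g$ lies between two positive constants, and $c,C$ denote positive constants. Indices are taken modulo 3, and
\[
A=\begin{pmatrix}1&\alpha&\beta\\ \beta&1&\alpha\\ \alpha&\beta&1\end{pmatrix},\qquad s=\alpha+\beta,\qquad S=1+s,\qquad \one=(1,1,1).
\]

\section{The first type system}

The first model of \cite{KZO} is
\begin{equation}\label{eq:first}
\dot\rho_i=\rho_i\bigl((A\rho)_i-1\bigr),\qquad 0<\alpha<1<\beta .
\end{equation}
It is the May--Leonard system \cite{ML} in reversed time, and its response follows from classical results. We include it for comparison.

Put $r=\sum\rho_i$, $x=\rho/r$, $d\tau=r\,dt$ and $f=x^TAx\asymp1$. Then
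\[
\frac{dx_i}{d\tau}=x_i\bigl((Ax)_i-f\bigr),\qquad \frac{dr}{d\tau}=fr-1 .
\]
With $\Phi(\tau)=\int_0^\tau f$ we get $r=e^{\Phi}\bigl(r(0)-\int_0^\tau e^{-\Phi}\bigr)$. Hence the threshold on the ray through $x$ is $r_*(x)=\int_0^\infty e^{-\Phi}d\tau$.

\subsection{Sequential activity}

For $s<2$ every nonstationary interior solution $x(\tau)$ tends to the heteroclinic cycle on the boundary of the simplex. The ratio of the times spent near consecutive saddles tends to $\mu=(1-\alpha)/(\beta-1)>1$ \cite{ML,Gau,HS}.

\begin{proposition}\label{prop:first}
Let $s<2$, and let $x\ne\one/3$ be an interior point of the simplex. For the stimulus $(r_*(x)-\delta)x$, as $\delta\to+0$,
\[
N\sim\frac{\ln\ln(1/\delta)}{\ln\mu}.
\]
\end{proposition}

\begin{proof}
The function $r$ has a simple zero at the moment $\tau_\delta$ defined by $\int_{\tau_\delta}^\infty e^{-\Phi}=\delta$. This moment corresponds to $t=\infty$, and $\tau_\delta\asymp\ln(1/\delta)$. At $x_1=x_2>x_3$ the derivative of $\ln(x_2/x_1)$ is $(\beta-\alpha)(x_1-x_3)>0$, so each passage between saddles gives exactly one switching. The number of passages before $\tau_\delta$ is asymptotic to $\ln\tau_\delta/\ln\mu$.
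\end{proof}

Thus each additional switching multiplies the required number of correct digits of the stimulus by about $\mu$. In the examples of \cite{KZO} with $\mu=1.8$, one, two and three activations were obtained with 4, 8 and 15 digits.

\section{The second type system}

The second model of \cite{KZO} is
\[
\dot\rho_i=\rho_i(\gamma-\rho_i)\bigl((A\rho)_i-1\bigr),\qquad 0<\rho_i<\gamma<1 .
\]
We put $x=\rho/\gamma$ and $k=1/\gamma$, and take $\gamma^2t$ as the new time:
\begin{equation}\label{eq:x}
\dot x_i=x_i(1-x_i)\bigl((Ax)_i-k\bigr),\qquad x\in(0,1)^3 .
\end{equation}
We assume that
\begin{equation}\label{eq:H}
\alpha>0,\qquad 1+\alpha<k<\beta .
\end{equation}
These are the regions $F$ and $G$ of \cite{KZO}; the case with $\alpha$ and $\beta$ interchanged differs by a renumbering. Under \eqref{eq:H} the edges of the cube form the heteroclinic cycle
\[
G:\ (1,0,0)\to(1,1,0)\to(0,1,0)\to(0,1,1)\to(0,0,1)\to(1,0,1)\to(1,0,0).
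\]
The vertex $\mathbf 0$ (rest) and the vertex $\one$ (full activation) are stable. The only interior equilibrium is $O=p\one$, where $p=k/S$. We put
\begin{equation}\label{eq:Lambda}
a=k-1,\qquad b=s-k,\qquad \Lambda=1-(a^2-ab+b^2)=3k(S-k)-sS .
\end{equation}
Condition \eqref{eq:H} then reads $0<\alpha<\min(a,b)$.

\subsection{A study of the system in logarithmic coordinates}

Let $x_i=\sigma(u_i)$, where $\sigma(u)=1/(1+e^{-u})$, and let $\sigma(u_*)=p$. Then
\begin{equation}\label{eq:u}
\dot u=Ax-k\one=A(x-p\one),\qquad u\in\mathbb R^3 .
\end{equation}
The system commutes with cyclic shifts of the coordinates. The \emph{reflection} $u\mapsto-u$ transforms it into the same system with $k$ replaced by $S-k$. This interchanges $a$ and $b$ and preserves \eqref{eq:H}.

The system is cooperative: the componentwise inequality $u\le u'$ between two solutions persists. Since $A$ has positive entries, $d=u'-u$ then satisfies
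\begin{equation}\label{eq:d}
\dot d_i\asymp\sum_j(x'_j-x_j),\qquad i=1,2,3 .
\end{equation}
The sets $W_0=\{\max u_i\le u_*-1\}$ and $W_1=\{\min u_i\ge u_*+1\}$ are forward invariant. In them $x$ tends to $\mathbf 0$ and to $\one$, respectively, at a uniform exponential rate. We call them the \emph{traps}. The \emph{duration} $\cT$ of a response is the time of first entry into a trap.

Let $B_0,B_1$ be the basins of $\mathbf 0$ and $\one$, and let $M=\mathbb R^3\setminus(B_0\cup B_1)$. The basins are open. A point below a point of $B_0$ lies in $B_0$, and a point above a point of $B_1$ lies in $B_1$. Comparison with solutions on the diagonal gives
\begin{equation}\label{eq:minmax}
\min u_i\le u_*\le\max u_i\qquad\text{on }M .
\end{equation}

Let $\bar u$ be the orthogonal projection of $u$ to the plane $\sum u_i=0$, and let $\theta$ be its polar angle. On this plane $A$ acts as multiplication by $1-\frac s2+i\frac{\sqrt3}2(\beta-\alpha)$, and $\dot{\bar u}=A\bar x$. Therefore
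\begin{equation}\label{eq:theta}
|\dot\theta|\le C\min\bigl\{1/|\bar u|,\ \max\nolimits_{[\min u_i,\max u_i]}\sigma'\bigr\}.
\end{equation}
Near $O$ we have
\begin{equation}\label{eq:focus}
\dot{\bar u}=p(1-p)A\bar u+O(|u-u_*\one|\,|\bar u|),\qquad
\dot\theta=\Omega+O(|u-u_*\one|),
\end{equation}
where $\Omega=\frac{\sqrt3}2(\beta-\alpha)p(1-p)$.

The planes $u_i=u_j$ cut the space into six sectors. In the sector $u_1\ge u_2\ge u_3$,
\begin{equation}\label{eq:sector}
\frac d{dt}(u_1-u_2)=-(\beta-1)(x_1-x_2)-(\beta-\alpha)(x_2-x_3)\le-c(x_1-x_3).
\end{equation}
The symmetries carry this inequality to the other sectors. It has two consequences.
\begin{enumerate}\itemsep=-2pt
\item Off the diagonal, all walls of the sectors are crossed transversally in the direction of increasing $\theta$. The leader therefore changes in the order $1\to2\to3\to1$, and $N=\frac3{2\pi}(\theta(\infty)-\theta(0))+O(1)$.
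\item Since $|\dot{\bar u}|\le C(x_1-x_3)$, the norm $|\bar u|$ grows by at most a constant factor within one sector.
\end{enumerate}

\subsection{A study of the neighborhood of the heteroclinic cycle}

Consider the sections
\[
\Sigma^-=\{u_3=0,\ u_1\ge0\ge u_2\},\qquad \Sigma^+=\{u_2=0,\ u_1\ge0\ge u_3\},
\]
with coordinates $z=(u_1,-u_2)$ and $z=(u_1,-u_3)$, respectively. Each section is identified with its cyclic shifts. The reflection interchanges $\Sigma^-$ with $\Sigma^+$ and $z_1$ with $z_2$.

At the saddle $(1,0,0)$ the right side of \eqref{eq:u} equals $F=(-a,\ b-\alpha,\ \alpha-a-1)$. Projection along $F$ from $\Sigma^-$ to $\Sigma^+$, and the analogous projection from $\Sigma^+$ to $\Sigma^-$ at the saddle $(1,1,0)$, have the matrices
\[
J_1=\begin{pmatrix}1&-r_1\\0&c_1\end{pmatrix},\qquad
J_2=\begin{pmatrix}c_2&0\\-r_2&1\end{pmatrix},
\]
where
\[
c_1=\frac{1+a-\alpha}{b-\alpha},\quad r_1=\frac a{b-\alpha},\quad
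c_2=\frac{1+b-\alpha}{a-\alpha},\quad r_2=\frac b{a-\alpha}.
\]
The eigenvalues of $J=J_2J_1$ are the roots of
\begin{equation}\label{eq:mu}
\mu^2-(c_1+c_2+r_1r_2)\mu+c_1c_2=0 .
\end{equation}
The matrix $J^{-1}$ has positive entries and positive determinant, so $0<\mu_-<\mu_+$. The eigenvector $e_-$ can be taken positive, and $e_+$ with signs $(+,-)$. Adding $e_+$ to $z$ increases $u$. We write $z=\xi e_++\eta e_-$.

Since $c_1c_2>1$, we have $\mu_+>1$. Moreover,
\begin{equation}\label{eq:sign}
(\mu_+-1)(\mu_--1)=(c_1-1)(c_2-1)-r_1r_2=\frac{\Lambda}{(a-\alpha)(b-\alpha)} .
\end{equation}
Thus $\mu_--1$ has the sign of $\Lambda$.

\begin{lemma}\label{lem:pass}
Let $\mathcal C$ be a closed cone such that $\mathcal C$ and $J_1\mathcal C$ lie, apart from the origin, in the open positive quadrant. For large $z\in\mathcal C$, the trajectory from $z\in\Sigma^-$ reaches $\Sigma^+$ after a time $z_2/(b-\alpha)+O(1)$. Until then $u(t)=u(0)+tF+O(1)$. The transition map and its derivative satisfy
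\[
\cP_1(z)=J_1z+O(1),\qquad \cP_1'(z)=J_1+O(e^{-c|z|}).
\]
The corresponding statement holds for the map $\cP_2$ from $\Sigma^+$ to $\Sigma^-$, with the matrix $J_2$.
\end{lemma}

\begin{proof}
Let $R=|z|$, and let $[0,\tau]$ be the maximal interval on which $u_1\ge\varepsilon R$ and $u_2\le0$, for a small fixed $\varepsilon$. On this interval $\dot u_2\ge\beta x_1-k\ge(b-\alpha)/2$. Hence $\tau=O(R)$, $\int x_2\,dt=O(1)$ and $\int(1-x_1)\,dt=O(e^{-cR})$.

Next, $\dot u_3\le-(a-\alpha)+\beta x_2$. This gives $u_3\le-(a-\alpha)t+O(1)$ and $\int x_3\,dt=O(1)$. Integrating \eqref{eq:u}, we get $u(t)=u(0)+tF+O(1)$. In particular, $u_1\ge\min\{z_1,(J_1z)_1\}-O(1)>\varepsilon R$. So the interval ends with $u_2=0$, which proves all claims except the one about the derivative.

The variational equation is $\dot v=ADv$, where $D=\operatorname{diag}\sigma'(u_i)$. By the estimates above, $\int_0^\tau\|D\|\,dt=O(1)$, so its solution operators are bounded in both directions of time. The integrals of $D_1$ over $[0,\tau]$, of $D_2$ over $[0,\tau/2]$ and of $D_3$ over $[\tau/2,\tau]$ are $O(e^{-cR})$.

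Take $|v(0)|=1$ with $v_3(0)=0$. The constant vector $v(0)$ solves the variational equation on $[0,\tau/2]$ up to a residual with integral $O(e^{-cR})$. Hence $v(\tau/2)=v(0)+O(e^{-cR})$.

The image of $v(0)$ under $\cP_1'$ is $w(\tau)$, where $w=v+\varkappa\dot u$ and the constant $\varkappa=O(1)$ is chosen so that $w_2(\tau)=0$. The same argument in backward time gives $w(\tau/2)=w(\tau)+O(e^{-cR})$. Since $\dot u(\tau/2)=F+O(e^{-cR})$, we obtain
\[
w(\tau)=v(0)+\varkappa F+O(e^{-cR}).
\]
Up to the stated error, this is the projection of $v(0)$ along $F$. The statement for $\cP_2$ follows by reflection.
\end{proof}

Fix a small $\varepsilon>0$ and let $\cK=J^{-1}\{z:\ \varepsilon z_2\le z_1\le z_2/\varepsilon\}$. This convex cone contains $e_-$ in its interior. Since $J_1^{-1}$ and $J_2^{-1}$ have nonnegative entries, Lemma~\ref{lem:pass} applies twice. For large $z\in\cK$ the map $\cP=\cP_2\circ\cP_1$ therefore satisfies
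\begin{equation}\label{eq:P}
\cP(z)=Jz+O(1),\qquad \cP'(z)=J+O(e^{-c|z|}),
\end{equation}
and the passage takes a time $\asymp|z|\asymp\eta$.

\begin{lemma}\label{lem:esc}
If $z\in\Sigma^-\setminus\cK$ is large, its trajectory enters a trap within a time $O(|z|)$. The trap is $W_0$ if $z_1/z_2$ is smaller than on $\cK$, and $W_1$ if it is larger. Moreover, $|\xi|\le C_0$ on $M\cap\Sigma^-$ for some constant $C_0$.
\end{lemma}

\begin{proof}
First let $z_1\le r_1z_2/2$, and put $t_1=3z_2/(4(b-\alpha))$. As long as $t\le t_1$ and $u_2\le-z_2/8$, we have $\int x_2\,dt=O(1)$. As in Lemma~\ref{lem:pass}, it follows that $u_3\le-(a-\alpha)t+O(1)$ and $\int x_3\,dt=O(1)$. Using $x_1\le1$, we get
\[
u_1\le z_1-at+O(1),\qquad u_2\le-z_2+(b-\alpha)t+O(1).
\]
So the condition on $u_2$ holds up to $t_1$, and all three coordinates are at most $-cz_2$ at that moment. Thus $u(t_1)\in W_0$. By reflection, a large point of $\Sigma^+$ with $z_2\le r_2z_1/2$ enters $W_1$ within a time $O(z_1)$.

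For small $\varepsilon$, the map $\cP$ sends large points of one boundary ray of $\cK$ into $\{z_1\le r_1z_2/2\}$. The map $\cP_1\circ\cP$ sends large points of the other ray into $\{z_2\le r_2z_1/2\}$. A point outside $\cK$ lies either below the point of the first ray with the same $z_2$, or above the point of the second ray with the same $z_1$. Comparison proves the first two claims.

Choose $\max(1,\mu_-)<\mu''<\mu'<\mu_+$. If $z\in\cK$ and $|\xi|>C_0$ with $C_0$ large, then \eqref{eq:P} multiplies $|\xi|$ by at least $\mu'$ and $\eta$ by at most $\mu''$. The iterates thus stay large and eventually leave $\cK$. Hence a point of $\Sigma^-$ with $|\xi|>C_0$ is not in $M$.
\end{proof}

\subsection{The threshold surface}

For $x^0\in M$ and a fixed vector $q\ge0$, $q\ne0$, we consider the stimuli
\begin{equation}\label{eq:stim}
x^\delta=x^0+\delta q .
\end{equation}
This includes varying one of the three amplitudes, as in \cite{KZO}.

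\begin{theorem}\label{th:surf}
Assume \eqref{eq:H}.
\begin{enumerate}\itemsep=-2pt
\item No two distinct points of $M$ are ordered, and $M$ is the graph of a Lipschitz function over the plane $\sum u_i=0$. In particular, $x^\delta\in B_0$ for $\delta<0$ and $x^\delta\in B_1$ for $\delta>0$.
\item Every trajectory in $M\setminus\{O\}$ has infinitely many switchings.
\item Let $x^0\ne O$. For each sign of $\delta$, every sufficiently large integer is the value of $N$ on an open interval of $\delta$, and on an open set of stimuli.
\end{enumerate}
\end{theorem}

\begin{proof}
1. We begin with two observations.

First, $M\cap\{u_i=0\}$ lies within a bounded distance of two rays. In the two quadrants where the remaining coordinates have opposite signs, this follows from Lemma~\ref{lem:esc} and the symmetries. A distant point of the negative quadrant lies below a cyclic shift of $(0,-R,0)$ with $R$ large, so it belongs to $B_0$. The positive quadrant is symmetric.

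Second, no trajectory in $M$ converges to a vertex of the cube. The vertices $\mathbf 0$ and $\one$ are excluded by the definition of $M$. At $(1,0,0)$ and $(1,1,0)$ the derivative $\dot u_1$ has a negative limit, which is incompatible with $u_1\to+\infty$. The other vertices are cyclic shifts of these.

Now let $u\le u'$ be distinct solutions in $M$. By \eqref{eq:d}, the components of $d=u'-u$ are positive and increasing for $t>0$. They are either all bounded or all tend to infinity. If they are bounded, then $x_j'-x_j\ge c\sigma'(u_j)$ for $t\ge1$, so each $\sigma'(u_j)$ is integrable. Since $\dot u$ is bounded, $|u_j|\to\infty$ for all $j$. This contradicts the second observation. Hence all $d_j\to\infty$.

The box with corners $u(t)$ and $u'(t)$ lies in $M$. By the first observation it misses the coordinate planes for large $t$. Let $u''$ be the solution starting at the midpoint of $u(0)$ and $u'(0)$. By what was just proved, all components of $u''-u$ and $u'-u''$ tend to infinity. Hence $|u_j''|\to\infty$ for all $j$, again a contradiction.

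So $M$ is unordered. Every line parallel to $\one$ meets both open basins, and thus meets $M$ exactly once. An unordered graph is Lipschitz.

2. Suppose the trajectory eventually stays in one sector, say $u_1\ge u_2\ge u_3$. By \eqref{eq:sector}, $x_1-x_3$ is integrable, and hence tends to zero. By \eqref{eq:minmax}, $x\to O$. But then $\dot\theta\to\Omega>0$ by \eqref{eq:focus}, a contradiction.

3. By \eqref{eq:theta}, the rotation inside a trap is uniformly bounded, and its tail is uniformly exponentially small. So $\theta(\infty)-\theta(0)$ is finite and continuous on $B_0\cup B_1$ off the diagonal. By part 2, continuous dependence and the one-way crossing of walls, it tends to $+\infty$ as $\delta\to0$. The claim follows from the intermediate value theorem.
\end{proof}

\subsection{Dynamics on the threshold surface}

\begin{theorem}\label{th:dyn}
Assume \eqref{eq:H}, and let $\Lambda$ be given by \eqref{eq:Lambda}.
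\begin{enumerate}\itemsep=-2pt
\item If $s\le2$, then $\Lambda>0$ and every trajectory in $M\setminus\{O\}$ tends to $G$.
\item If $s>2$ and $\Lambda>0$, there is a finite, nonzero number of limit cycles, nested around $O$ on $M$. The trajectories in $M$ inside the innermost cycle tend to $O$, and those outside the outermost cycle tend to $G$. The remaining ones tend to limit cycles.
\item If $\Lambda\le0$ and $s\ge7/3$, then every trajectory in $M$ tends to $O$.
\item If $\Lambda<0$, no trajectory in $M$ tends to $G$. If in addition $(\alpha,\beta,k)$ is sufficiently close to $(0,2,1)$, there are at least two limit cycles.
\end{enumerate}
\end{theorem}

The parameters in the last statement form a nonempty open set: take $\alpha=\epsilon/2$, $a=\epsilon$, $b=1+\epsilon$ with small $\epsilon>0$. Thus the restriction on $s$ in part 3 cannot be dropped.

We first reduce the flow on $M$ to a one-dimensional map. By Theorem~\ref{th:surf}, the intersection of $M$ with the wall $u_1=u_2>u_3$ is a curve parametrized by $h=u_2-u_3\in(0,\infty)$. Let $\cR(h)$ be the value of the corresponding difference at the next switching.

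\begin{lemma}\label{lem:ret}
The map $\cR$ is continuous and increasing, and
\[
\cR(h)\sim h\exp\frac{2\pi(2-s)}{3\sqrt3\,(\beta-\alpha)}\quad(h\to0),\qquad
\cR(h)=\mu_-h+O(1)\quad(h\to\infty).
\]
If $\cR^n(h)\to\infty$, the trajectory tends to $G$, and it eventually crosses $\Sigma^-$ in $\cK$ at the iterates of $\cP$.
\end{lemma}

\begin{proof}
Continuity follows from transversality, and injectivity from uniqueness of solutions. The first asymptotic formula follows from \eqref{eq:minmax} and \eqref{eq:focus}. In particular $\cR(+0)=0$, so $\cR$ is increasing.

By Lemma~\ref{lem:esc} and Theorem~\ref{th:surf}, for every large $z_2$ there is exactly one $z_1$ with $z\in M\cap\Sigma^-$. These points form a continuous curve in the strip $|\xi|\le C_0$. By Lemma~\ref{lem:pass}, the trajectory from such a point to $\cP(z)$ stays within $O(1)$ of a broken line with two segments starting at $\eta e_-$. Along it
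\begin{equation}\label{eq:far}
\max u_i\ge c\eta,\qquad \min u_i\le-c\eta .
\end{equation}
The leader changes exactly once, on the second segment. This happens at $h=\kappa_0\eta+O(1)$, where $\kappa_0>0$ is a constant. By continuity every large $h$ arises in this way, and \eqref{eq:P} gives the second formula. The last claim follows from \eqref{eq:far}, because $G$ consists of the points of the cube with one coordinate equal to 1 and another equal to 0.
\end{proof}

To exclude closed trajectories, put
\begin{gather*}
P=x_1x_2x_3,\qquad Q=(1-x_1)(1-x_2)(1-x_3),\qquad y=x-p\one,\qquad Y=\sum y_i,\\
U=\sum u_i=\ln(P/Q),\qquad H=-p\ln P-(1-p)\ln Q,\qquad V=p^3+(1-p)^3-P-Q .
\end{gather*}
The pairs $(U,H)$ and $(P,Q)$ determine each other. We have $\nabla_uH=y$, and $O$ is the strict global minimum of $H$. Hence
\begin{equation}\label{eq:UH}
\dot U=SY,\qquad
\dot H=y^TAy=\Bigl(1-\frac s2\Bigr)|y|^2+\frac s2Y^2=Y^2+(s-2)\sum_{i<j}y_iy_j .
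\end{equation}
The identity $\sum_{i<j}x_ix_j=P+Q+\sum x_i-1$ gives
\begin{equation}\label{eq:e2}
\sum_{i<j}y_iy_j=(1-2p)Y-V .
\end{equation}
The next lemma does not use \eqref{eq:H}.

\begin{lemma}\label{lem:nocycle}
Let $0\le\alpha<\beta$ and $0<k<S$.
\begin{enumerate}\itemsep=-2pt
\item If $s\le2$, the only solution of \eqref{eq:u} that is bounded for $t\ge0$ is $O$.
\item If $s\ge7/3$ and $\Lambda\le0$, then \eqref{eq:u} has no closed trajectories.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Here $\dot H\ge0$, so $\dot H=0$ on the $\omega$-limit set of a bounded solution. For $s<2$ this set is $\{O\}$. For $s=2$ we have $Y\equiv0$ on it, and therefore
\[
0=\dot Y=-(\beta-1)(x_1-x_2)(x_2-x_3)(x_3-x_1).
\]
The walls are crossed transversally off the diagonal, so the set is again $\{O\}$. Since $H$ is nondecreasing and has its strict minimum at $O$, the solution is $O$ itself.

2. Let $\zeta_0=3p-1$ and $\phi(\zeta)=3\zeta(1-\zeta)/(1-\zeta+\zeta^2)$. By \eqref{eq:Lambda},
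\[
\frac\Lambda S=\zeta_0(1-\zeta_0)-(s-2)\,\frac{1-\zeta_0+\zeta_0^2}3 .
\]
So the hypothesis says that $s-2\ge\max\{1/3,\phi(\zeta_0)\}$.

Suppose $\Gamma$ is a closed trajectory. Consider a nonempty fiber of the map $(U,H)$ restricted to $\Gamma$, and let $Y_-$ and $Y_+$ be the extreme values of $Y$ on it. We claim that there is a number $\ell$ such that
\begin{equation}\label{eq:ell}
Y^2-\ell Y<(s-2)V
\end{equation}
on the fiber. If $Y_->0$ or $Y_+<0$, take $\ell$ of large modulus and of the same sign as $Y$. Otherwise take $\ell=Y_-+Y_+$. Then $Y^2-\ell Y\le-Y_-Y_+$, and \eqref{eq:ell} follows from Lemma~\ref{lem:alg} of the Appendix.

By compactness the same $\ell$ serves for all nearby fibers. Since \eqref{eq:ell} is linear in $\ell$, a partition of unity gives a smooth compactly supported function $\ell(U,H)$ for which \eqref{eq:ell} holds on all of $\Gamma$. By \eqref{eq:UH} and \eqref{eq:e2}, along $\Gamma$
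\[
\dot H<\tilde\ell\,\dot U,\qquad \tilde\ell=\frac{\ell+(s-2)(1-2p)}S .
\]
Let $\Psi(U,H)$ be the value at $U=0$ of the solution of $dH/dU=\tilde\ell$ through the point $(U,H)$. Then $\Psi_H>0$ and $\Psi_U=-\tilde\ell\,\Psi_H$. Hence $\dot\Psi=\Psi_H(\dot H-\tilde\ell\dot U)<0$ on $\Gamma$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:dyn}]
Every sequence $\cR^n(h)$ is monotone. It tends to $0$, to a fixed point or to $\infty$, and the trajectory tends accordingly to $O$, to a closed trajectory or to $G$. Closed trajectories correspond to fixed points of $\cR$. By Lemma~\ref{lem:ret} and \eqref{eq:sign}, we have $\cR(h)<h$ for small $h$ if $s>2$. For large $h$, the difference $\cR(h)-h$ has the sign of $\Lambda$ if $\Lambda\ne0$.

If $s>2$ and $\Lambda\ne0$, the fixed points thus form a compact set. It is also the fixed point set of an analytic map defined on an open part of the wall, namely the map to the next switching followed by a cyclic shift. Indeed, all fixed points of that map lie in $M$. A compact analytic set has finitely many components. Here each component is a point or a closed arc of the curve cut out by $M$. Arcs are impossible, since a real analytic curve has an even number of half-branches at each point \cite{Sul}. So the closed trajectories are finite in number and are limit cycles.

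If $s\le2$, then $a+b\le1$, whence $\Lambda>0$. Part 1 now follows from Lemma~\ref{lem:nocycle}(1). Part 2 follows from the change of sign of $\cR(h)-h$. In part 3 there are no fixed points by Lemma~\ref{lem:nocycle}(2), so $\cR(h)<h$ for all $h$.

If $\Lambda<0$, then $s>2$, and $\cR(h)<h$ both for small and for large $h$. This proves the first claim of part 4. For the second it suffices to show that $\cR(1)>1$ when the parameters are close to $(0,2,1)$.

Suppose that $\cR(1)\le1$ along a sequence of parameters converging to this point. Then $\cR^n(1)\le1$ for all $n$. The constants in \eqref{eq:sector} and in its second consequence are uniform along the sequence. Together with \eqref{eq:minmax}, this shows that the forward trajectories starting at $h=1$ are uniformly bounded. A subsequence converges to a bounded forward trajectory of the limit system, starting off the diagonal. The limit system has $s=2$, which contradicts Lemma~\ref{lem:nocycle}(1).
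\end{proof}

\begin{corollary}\label{cor}
Assume \eqref{eq:H} and $1/2\le\gamma\le4/5$. The open cube contains a closed trajectory if and only if
\[
2<\alpha+\beta<s_*(\gamma)=\frac{3k-1+\sqrt{4-3(k-1)^2}}2,\qquad k=\frac1\gamma .
\]
\end{corollary}

\begin{proof}
Here $1/4\le a\le1$ and $b>0$. So $\Lambda>0$ is equivalent to $b<(a+\sqrt{4-3a^2})/2$, that is, to $s<s_*$. The value $s_*$ increases with $a\in[1/4,1]$, and at $a=1/4$ it equals $(11+\sqrt{61})/8>7/3$. Hence parts 1--3 of Theorem~\ref{th:dyn} cover all cases.
\end{proof}

\subsection{Sequential activity}

\begin{theorem}\label{th:law}
Assume \eqref{eq:H}. Let $x^0\in M\setminus\{O\}$, and consider the stimuli \eqref{eq:stim} as $\delta\to0$ from either side.
\begin{enumerate}\itemsep=-2pt
\item If $\Lambda>0$ and the trajectory of $x^0$ tends to $G$, then
\[
N=\frac{\ln(1/|\delta|)}{\ln(\mu_+/\mu_-)}+O(1),\qquad
\cT\asymp|\delta|^{-\nu},\qquad \nu=\frac{\ln\mu_-}{\ln(\mu_+/\mu_-)}>0,
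\]
where $\mu_\pm$ are the roots of \eqref{eq:mu}.
\item If it tends to a closed trajectory with period $\tau_\Gamma$ and largest Floquet exponent $\lambda$, then
\[
N\sim\frac3{\lambda\tau_\Gamma}\ln\frac1{|\delta|},\qquad \cT\sim\frac1\lambda\ln\frac1{|\delta|} .
\]
\item If it tends to $O$, then
\[
N\sim\frac{3\sqrt3\,(\beta-\alpha)}{4\pi S}\ln\frac1{|\delta|},\qquad \cT\sim\frac1{Sp(1-p)}\ln\frac1{|\delta|} .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Let $u^\delta$ be the solution with stimulus $x^\delta$, and put $d=\operatorname{sign}(\delta)(u^\delta-u^0)\ge0$. By \eqref{eq:d}, $d_i(t_0)\asymp|\delta|$ for every fixed $t_0>0$. The components of $d$ remain uniformly comparable with each other for $t\ge1$.

1. Choose a moment $t_0$ at which $u^0$ crosses $\Sigma^-$ at a sufficiently large point $z^*$. Since $M$ is unordered, the distance from $u^\delta(t_0)$ to $M$ is $\asymp|\delta|$. The solution $u^\delta$ crosses $\Sigma^-$ at a time $t_0+O(\delta)$, at a point $z^{(0)}=z^*+O(\delta)$. By invariance of $M$, this point is also at a distance $\asymp|\delta|$ from $M$.

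For large $C$, the points $z^{(0)}\pm C|\delta|e_+$ lie above and below $z^*$. Hence there is $\tilde z^{(0)}\in M\cap\Sigma^-$ with
\[
z^{(0)}-\tilde z^{(0)}=\delta'e_+,\qquad |\delta'|\asymp|\delta| .
\]
Let $z^{(n)}$ and $\tilde z^{(n)}$ be the iterates of these points under $\cP$, with coordinates $(\xi_n,\eta_n)$ and $(\tilde\xi_n,\tilde\eta_n)$. Let $m$ be the first index for which $z^{(m)}\notin\cK$.

By Lemma~\ref{lem:esc}, $|\tilde\xi_n|\le C_0$. Since $\mu_->1$ and $z^*$ is large, \eqref{eq:P} gives $\tilde\eta_n\asymp\mu_-^n$ for all $n$, and $\eta_n\asymp\mu_-^n$ for $n\le m$. For $n<m$, convexity of $\cK$ and \eqref{eq:P} give
\[
z^{(n+1)}-\tilde z^{(n+1)}=(J+\mathcal E_n)(z^{(n)}-\tilde z^{(n)}),\qquad
\|\mathcal E_n\|\le C\exp(-c|z^*|\mu_-^n).
\]
The errors are small and summable. So the inequality $|\eta_n-\tilde\eta_n|\le|\xi_n-\tilde\xi_n|$ persists, and
\[
|\xi_n-\tilde\xi_n|\asymp|\delta|\mu_+^n,\qquad n\le m .
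\]
In particular, $m$ is finite. Since $z^{(m-1)}\in\cK$ and $z^{(m)}\notin\cK$, we have $|\xi_{m-1}|\le C\eta_{m-1}$ and $|\xi_m|\ge c\eta_m\ge2C_0$. Therefore
\[
|\delta|\mu_+^m\asymp\mu_-^m,\qquad m=\frac{\ln(1/|\delta|)}{\ln(\mu_+/\mu_-)}+O(1).
\]

Now count time from the crossing at $z^{(0)}$. The point $z^{(m)}$ is reached at a time $t_m\asymp\mu_-^m$, after $m$ switchings and without entering a trap. By Lemma~\ref{lem:esc}, $\cT-t_m=O(\mu_-^m)$. Hence $\cT\asymp\mu_-^m\asymp|\delta|^{-\nu}$.

It remains to bound the number of switchings after $t_m$. Let $\delta<0$; the other case is analogous. Then $u^\delta(t)\le\tilde u(t)$, where $\tilde u$ is the solution from $\tilde z^{(0)}$. By \eqref{eq:far}, $\min_i\tilde u_i(t)\le-ct$. On the other hand, $\max_iu_i^\delta>u_*-1$ until $W_0$ is reached. Thus $|\bar u^\delta|\ge ct$ on $[t_m,\cT]$, and $|\dot\theta|\le C/t$ there by \eqref{eq:theta}. Since $\cT\le Ct_m$, the rotation on this interval is bounded. The rotation inside the trap is bounded as well. So $N=m+O(1)$.

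2 and 3. Now $u^0$ is bounded. Fix $L$ so large that $|d|\ge L$ implies that $u^\delta$ is in a trap. While $|d|\le L$, the sum $\sum d_j$ grows at least at a fixed exponential rate by \eqref{eq:d}. So $\int|d|\,dt=O(1)$ over this interval. Also, the time needed for $|d|$ to grow from a fixed small value to $L$ is bounded. By \eqref{eq:minmax}, no trap is entered while $|d|$ is small.

On the same interval, for $t\ge1$, we have componentwise
\[
ADd-C|d|\,d\le\dot d\le ADd+C|d|\,d,
\]
where $D$ is evaluated along $u^0$. Comparison gives $|d(t)|\asymp|\delta|\,|v(t)|$, where $v$ is a fixed positive solution of $\dot v=ADv$.

In case 2, the solution operators of this equation over successive turns converge to the positive monodromy matrix, and the durations of the turns converge to $\tau_\Gamma$. By the Perron theorem, $\ln|v(t)|\sim\lambda t$. In case 3, $AD\to p(1-p)A$, and the same holds with $\lambda=Sp(1-p)$. In both cases $\cT\sim\lambda^{-1}\ln(1/|\delta|)$.

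In case 2, the values of $\dot\theta$ along $u^\delta$ and $u^0$ differ by $O(|d|)$, and each turn gives three switchings. So $N\sim3\cT/\tau_\Gamma$. In case 3, \eqref{eq:focus} gives $N\sim3\Omega\cT/(2\pi)$.
\end{proof}

For $1/2\le\gamma\le4/5$ the results are collected in Table~\ref{tab}.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
Region & Limit cycles & Limit of the trajectory of $x^0$ & Order of $\cT$\\
\hline
$\alpha+\beta\le2$ & none & $G$ & $|\delta|^{-\nu}$\\
\hline
$2<\alpha+\beta<s_*$ & at least one & $G$ & $|\delta|^{-\nu}$\\
 & & a limit cycle or $O$ & $\ln(1/|\delta|)$\\
\hline
$\alpha+\beta\ge s_*$ & none & $O$ & $\ln(1/|\delta|)$\\
\hline
\end{tabular}
\caption{Responses of Eqs.~\eqref{eq:x} to nearly threshold stimuli.}
\label{tab}
\end{table}

The examples in \cite{KZO} have $\gamma=0.6$, $\alpha=0.2$ and $\beta=1.9$. Here $s_*=2+\sqrt{2/3}$ and $\alpha+\beta=2.1$, so a limit cycle exists and both types of response occur. Equation \eqref{eq:mu} becomes $98\mu^2-1135\mu+1628=0$, which gives $\mu_+/\mu_-\approx5.9$ and $\nu\approx0.29$. Near the basin of $G$, each additional switching thus costs a fixed factor of about $5.9$ in the precision of the stimulus.

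\section{Summary and conclusions}

The following has been established for the second model under condition \eqref{eq:H}.

\begin{itemize}\itemsep=-2pt
\item The basins of rest and of full activation are separated by an unordered Lipschitz surface. Any sufficiently large number of switchings, followed by either outcome, is evoked by an open set of stimuli.

\item Within this surface the heteroclinic cycle attracts if $a^2-ab+b^2<1$ and repels if $a^2-ab+b^2>1$. The criterion depends only on $\gamma$ and $\alpha+\beta$.

\item For $1/2\le\gamma\le4/5$, limit cycles exist exactly when $2<\alpha+\beta<s_*(\gamma)$. For $\gamma$ close to 1, at least two limit cycles coexist on an open set of parameters.

\item The number of switchings grows as $\ln(1/|\delta|)$ with an explicit coefficient, in contrast to the double logarithm of Proposition~\ref{prop:first}. Near the basin of the heteroclinic cycle, the duration of the response obeys a power law.
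\end{itemize}

We have not determined the exact number of limit cycles in part 2 of Theorem~\ref{th:dyn}. The region $\Lambda\le0$, $2<\alpha+\beta<7/3$, which is empty for $1/2\le\gamma\le4/5$, is described only in part. On its boundary $\Lambda=0$, Theorem~\ref{th:law} does not cover trajectories that may tend to $G$.

\section*{Appendix. An inequality for points with equal $P$ and $Q$}

Recall that $\zeta_0=3p-1$ and $\phi(\zeta)=3\zeta(1-\zeta)/(1-\zeta+\zeta^2)$. We have $\phi(1-\zeta)=\phi(\zeta)$, $\phi(0)=0$ and $\phi''(\zeta)=-18\zeta(1-\zeta)/(1-\zeta+\zeta^2)^3$. So $\phi$ is concave on $[0,1]$ and increasing on $[0,1/2]$.

\begin{lemma}\label{lem:alg}
Let $x,x'\in(0,1)^3\setminus\{O\}$ have the same values of $P$ and $Q$, and let $Y(x)\le0\le Y(x')$. Then $V>0$ and
\[
-Y(x)Y(x')<\max\{1/3,\ \phi(\zeta_0)\}\,V .
\]
\end{lemma}

\begin{proof}
By the reflection $x\mapsto\one-x$, $p\mapsto1-p$, we may assume that $\zeta_0\le1/2$.

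Consider a point with the given $P,Q$ and with coordinate sum $1+\zeta$. Its coordinates are the roots of $X(X-1)(X-\zeta)+P(X-1)+QX$, that is, the solutions of
\[
g(X)=\zeta,\qquad g(X)=X+\frac PX-\frac Q{1-X} .
\]
The derivative $g'$ is strictly concave on $(0,1)$ and tends to $-\infty$ at both ends. So the values that $g$ takes three times, counting multiplicity, form the interval between its two critical values, which may coincide. This interval contains $\zeta_0+Y(x)$ and $\zeta_0+Y(x')$, and hence $\zeta_0$.

Let $w_1\le w_2\le w_3$ be the solutions of $g=\zeta_0$. Then
\begin{equation}\label{eq:g}
g(X)-\zeta_0=\frac{(X-w_1)(X-w_2)(w_3-X)}{X(1-X)} ,
\end{equation}
and the two critical values are $\min_{[w_1,w_2]}g$ and $\max_{[w_2,w_3]}g$. Put $\Delta_1=w_2-w_1$ and $\Delta_2=w_3-w_2$. Formula \eqref{eq:e2} at the point $w$, where $Y=0$, gives
\[
V=(\Delta_1^2+\Delta_1\Delta_2+\Delta_2^2)/3 .
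\]
If $\Delta_1=\Delta_2=0$, then $x=O$, which is excluded. So $V>0$. If $\Delta_1\Delta_2=0$, then $Y(x)Y(x')=0$ and the lemma holds.

Assume that $\Delta_1\Delta_2>0$, and put $\vartheta=\Delta_1/(\Delta_1+\Delta_2)$ and $\omega=\sqrt{1-w_3}$. Then $\Delta_1\Delta_2=\phi(\vartheta)V$.

On $[w_1,w_2]$ we have $(X-w_1)/X<1$ and $(w_3-X)/(1-X)\le w_3$. So \eqref{eq:g} gives $-Y(x)<\Delta_1(1-\omega^2)$. On $[w_2,w_3]$ it gives
\[
Y(x')\le\max_{[w_2,w_3]}\frac{(X-w_2)(w_3-X)}{1-X}
=\bigl(\sqrt{1-w_2}-\omega\bigr)^2
=\Delta_2\,\frac{\sqrt{1-w_2}-\omega}{\sqrt{1-w_2}+\omega}
\le\Delta_2\,\frac{1-\omega}{1+\omega} .
\]
Multiplying the two bounds, we obtain
\[
-Y(x)Y(x')<(1-\omega)^2\phi(\vartheta)\,V .
\]
It remains to estimate the coefficient of $V$. There are two cases.

Let $(1+2\vartheta)\omega\le2\vartheta$. Then
\[
\zeta_0=(2-\vartheta)w_1+\vartheta-(1+\vartheta)\omega^2\ge\vartheta-(1+\vartheta)\omega^2\ge(1-\omega)^2\vartheta .
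\]
Since $\zeta_0\le1/2$, monotonicity and concavity give
\[
\phi(\zeta_0)\ge\phi\bigl((1-\omega)^2\vartheta\bigr)\ge(1-\omega)^2\phi(\vartheta).
\]

Let $(1+2\vartheta)\omega>2\vartheta$. Then $(1-\omega)^2\phi(\vartheta)<\phi(\vartheta)/(1+2\vartheta)^2$. The last expression is less than $1/3$, because
\[
(1+2\vartheta)^2(1-\vartheta+\vartheta^2)-9\vartheta(1-\vartheta)=(1-3\vartheta)^2+\vartheta^2+4\vartheta^4>0 .\qedhere
\]
\end{proof}

\end{document}
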